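\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\def\m{\mathfrak{m}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}
\def\F{\mathcal{F}}
\def\G{\mathcal{G}}
\def\N{\mathcal{N}}
\def\Q{\mathcal{Q}}
\def\U{\mathcal{U}}
\def\OO{\mathcal{O}}
\def\PP{\mathbb{P}}
\def\eps{\varepsilon}
\def\sat{\mathrm{sat}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Seg}{Seg}

\title{Segre's regularity bound for subspace arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be the ideal of a union of linear spaces of dimension at most $s$ in a projective space, in arbitrary position and with arbitrary multiplicities. We bound the Castelnuovo--Mumford regularity of $I$ in terms of the way the given spaces meet other linear spaces. The bound is attained for every $s$. For $s=0$ it is Segre's bound for fat points, proved by Nagel and Trok. In general it exceeds the direct analogue of Segre's bound by at most $2s$, and we show that the direct analogue is false. We also give a sharp refinement of the Derksen--Sidman bound in terms of secant lines. In particular, a union of $n$ linear spaces has regularity $n$ only if some line meets all of them.
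\end{abstract}

\maketitle

\section*{Introduction}
An arrangement of linear spaces $L_1,\dots,L_n$ in $\PP^d$ is given by linear data, but the equations of its union are hard to describe. Their degrees matter in interpolation, in invariant theory \cite{DS2} and in subspace clustering \cite{VMS}, and they are usually controlled through the Castelnuovo--Mumford regularity. Let $I_i$ be the ideal of $L_i$. We allow repetitions, denote by $m_i$ the number of times $L_i$ is listed, and study
$$I=\bigcap_{i=1}^n I_i^{m_i}\qquad\mbox{and}\qquad J=I_1\cdots I_n.$$
If the $L_i$ are distinct then $I$ is the vanishing ideal of their union.

Conca and Herzog \cite{CH} proved that $\reg J=n$, and Conca and Tsakiris \cite{CT1} found the minimal free resolution of $J$. For distinct $L_i$, Derksen and Sidman \cite{DS1} proved that $\reg I\le n$. This bound has been improved in two main cases. The first is that of points. Here a bound of Segre \cite{S} was extended by Catalisano, Trung and Valla \cite{CTV}. Its form for arbitrary fat points, conjectured by Trung and by Fatabbi and Lorenzini, was proved by Nagel and Trok \cite{NT}. The second case is that of general subspaces of codimension at least $2$. Here Conca and Tsakiris \cite{CT2} proved that $\reg I\le n-\lfloor n/(2d-1)\rfloor$. Hong, Huang and Tsakiris \cite{HHT} then showed that in pure codimension $c$ the order of growth is $n^{1/c}$. The last two results are obtained by degeneration and do not apply to a given arrangement.

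Our aim is to extend Segre's bound to all subspace arrangements. Let $s$ be the largest dimension of an $L_i$. For a linear space $\Lambda\subseteq\PP^d$ of dimension $k\ge1$ put
$$w(\Lambda)=\sum_{i=1}^n\min\{k,\ 1+\dim(L_i\cap\Lambda)\},\qquad \eps_k=(k+1)\min\{s,d-k\},$$
where $\dim\emptyset=-1$. In Theorem \ref{segre} we prove that
$$\reg I\ \le\ 1+\max_\Lambda\left\lceil\frac{w(\Lambda)-1+\eps_{\dim\Lambda}}{\dim\Lambda}\right\rceil .$$
For $s=0$ the term $\eps_k$ vanishes and this is the theorem of Nagel and Trok, of which we get a new proof. In general $\eps_k$ raises the bound by at most $2s$, whatever $n$ and $d$ are. It cannot be omitted, as five planes and a point in $\PP^5$ show (Proposition \ref{five}). For every $s$ the bound is attained by secant spaces of rational normal curves (Proposition \ref{sharp}).

Our second result involves only lines. If no line meets more than $\ell$ of the $L_i$, where $\ell\le n$, then Theorem \ref{lines} gives
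$$\reg I\ \le\ n-\left\lceil\frac{n-\ell}{\min\{d,\ell+1\}}\right\rceil .$$
This too is sharp. It shows that equality in the Derksen--Sidman bound forces a line meeting all the $L_i$. For linearly general arrangements the converse holds as well. With $\ell=2d-2$ it improves the bound of \cite{CT2} and replaces genericity by an explicit hypothesis. For many general subspaces, of course, \cite{HHT} gives much more than either of our bounds.

Both theorems are first proved for the saturation of $J$. They are transferred to $I$ by Theorem \ref{reduction}, whose proof uses the resolution found in \cite{CT1}. The complexes of Section 2 are in the spirit of \cite{D,DS2}. The use of an Eagon--Northcott complex that is exact off a small set goes back to Gruson, Lazarsfeld and Peskine \cite{GLP}. The general vectors of Section 4 come from the usual linear representation of a union of matroids, and they replace the matroid partitions of \cite{NT}.

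The theorems hold in every characteristic. Over a field that is not algebraically closed one has to let $\Lambda$ and the lines range over the algebraic closure.

\section{Notation and preliminary facts}
Throughout, $K$ is algebraically closed, $V$ is a vector space of dimension $d+1$, $S=\Sym V$ and $W=V^*$. We identify the points of $\PP=\operatorname{Proj}S$ with the one-dimensional subspaces of $W$. An arrangement $\V$ is a list $V_1,\dots,V_n$ of non-zero subspaces of $V$. We put $I_i=(V_i)$ and $W_i=V_i^\perp\subseteq W$, and $L_i\subset\PP$ is the corresponding linear space. In statements about $I$ we assume that $d\ge1$ and that the $L_i$ are non-empty. Then $I$ is saturated, so $\reg I\le t$ if and only if the sheaf $\widetilde I$ is $t$-regular. In statements about $J$ alone we allow empty $L_i$.

For $A\subseteq[n]=\{1,\dots,n\}$ we write $A^c=[n]\setminus A$, $V_A=\sum_{i\in A}V_i$ and $L_A=\bigcap_{i\in A}L_i$, with $L_\emptyset=\PP$. We call $A$ a \emph{flat} if $L_A\not\subseteq L_i$ for all $i\in A^c$. If $A$ is a flat and $L_A\neq\emptyset$, the images in $V/V_A$ of the $V_i$ with $i\in A^c$ form an arrangement $\V^A$ on $L_A$. Its product ideal is denoted by $J^A$. Note that $J^\emptyset=J$.

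Complexes are bounded and indexed homologically, and $\F[j]$ is $\F$ moved up by $j$. A complex is \emph{filtered by} a family of complexes if it is obtained from members of the family by finitely many extensions in the derived category. A complex of sheaves on $\PP$ is \emph{linear} if it vanishes in negative degrees and its $j$-th term is a direct sum of copies of $\OO(-j)$. A complex $\F$ of coherent sheaves is \emph{$t$-regular} if the hypercohomology $H^q(\F(t-q))$ vanishes for all $q>0$.

\begin{lemma}\label{basic}\
\begin{itemize}
\item[(1)] Extensions and direct summands of $t$-regular complexes are $t$-regular.
\item[(2)] If $\F$ is $t$-regular and $j\ge0$, then $\F(c)[j]$ is $(t-c-j)$-regular.
\item[(3)] The tensor product of a $t$-regular complex and a linear complex is $t$-regular.
\item[(4)] A $t$-regular complex is $(t+1)$-regular and has no homology in negative degrees.
\item[(5)] If the homology of $\F$ has finite support and vanishes in negative degrees, then $\F$ is $t$-regular for every $t$.
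\end{itemize}
\end{lemma}
\begin{proof}
(1), (2) and (5) follow from the definition, and (3) follows from (1) and (2). The Koszul complex is a linear resolution of $\OO(1)$, so (3) gives the first part of (4). Hence $H^q(\F(c))=0$ for $q>0$ and $c\gg0$, which gives the second part.
\end{proof}

For a complex $M$ of finitely generated graded $S$-modules we write $\reg M\le t$ if $H^q_\m(M)_c=0$ for all integers $q,c$ with $q+c>t$. This condition is preserved by extensions and is unaffected by adjoining variables to $S$. Moreover $\reg M(c)[j]=\reg M-c-j$. If $M$ has homology of finite length, then $H^q_\m(M)=H_{-q}(M)$.

Let $\K_i$ be the Koszul resolution of the ideal $I_i$. Its $j$-th term is $\wedge^{j+1}V_i\otimes S(-j-1)$ for $j\ge0$. Put $\K_A=\bigotimes_{i\in A}\K_i$ and $\K=\K_{[n]}$. We use the same symbols for the associated complexes of sheaves, so that $\K_A(|A|)$ is linear.

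\begin{theorem}[Conca and Tsakiris {\cite[Section 4]{CT1}}]\label{CT}
There is a subcomplex $\K'$ of $\K$, spanned by part of a homogeneous basis, such that $\K'\to\K\to J$ is a free resolution of $J$.
\end{theorem}

We need two consequences. First, $J$ is a direct summand of $\K$ in the derived category. Second, the cone of $\K\to J$ is quasi-isomorphic to $(\K/\K')[1]$, and so has regularity at most $n-1$.

\section{Intersections and products of ideals of linear forms}
For $A\subseteq[n]$ let $N_A$ be the ideal $I$ of the subarrangement indexed by $A$, with multiplicities counted within $A$. Alternatively, let $N_A=\prod_{i\in A}I_i$ for all $A$. We refer to these as the intersection case and the product case. In both cases $N_\emptyset=S$, the ideal $N_A$ is extended from $\Sym V_A$, and
\begin{equation}\label{system}
I_iN_A\subseteq N_{A\cup\{i\}}\subseteq N_A\qquad\mbox{for } i\notin A.
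\end{equation}
The multiplication maps $N_C\otimes\K_i\to N_{C\cup\{i\}}$ make the complexes $N_C\otimes\K_{A\setminus C}$, with $C\subseteq A$, into a commutative cube. Let $T_A$ be its total complex, in which $N_C\otimes\K_{A\setminus C}$ is moved up by $|A\setminus C|$. In other words, $T_A$ is obtained by taking mapping cones in all the directions of the cube.

The mapping cylinder of a map $M\to M'$ is quasi-isomorphic to $M'$, and it contains $M$ with the mapping cone as quotient. Take mapping cylinders in all the directions of the cube. The result is a complex quasi-isomorphic to $N_A$ that has a filtration with quotients
\begin{equation}\label{filt}
T_C\otimes\K_{A\setminus C},\qquad C\subseteq A.
\end{equation}
The first step of the filtration is the natural map $\K_A\to N_A$, and the last quotient is $T_A$.

\begin{lemma}\label{cube}
Let $A\ne\emptyset$.
\begin{itemize}
\item[(1)] $T_A$ is extended from a complex over $\Sym V_A$ with homology of finite length.
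\item[(2)] $\reg N_A\le|A|$ and $\reg T_A\le|A|$.
\item[(3)] In the product case, $H_0(T_A)=0$ and $\reg T_A\le|A|-1$.
\end{itemize}
\end{lemma}
\begin{proof}
The cube is defined over $\Sym V_A$, so we may assume $V=V_A$.

(1) A prime different from $\m$ fails to contain $I_i$ for some $i\in A$. After localizing at it, all the maps in direction $i$ are quasi-isomorphisms by \eqref{system}. Hence $T_A$ becomes exact.

(2) We use induction on $|A|$. The complex $T_A$ is the cone of a map $R\to N_A$, where $R$ is filtered by the $N_C\otimes\K_{A\setminus C}[|A\setminus C|-1]$ with $C\subsetneq A$. By induction $\reg R\le|A|$. For $q\ge1$ we have $H^q_\m(T_A)=H_{-q}(T_A)=0$, so $H^q_\m(N_A)$ is a quotient of $H^q_\m(R)$. Also $H^0_\m(N_A)=0$. Therefore $\reg N_A\le|A|$, and the bound for the cone follows.

(3) We have $H_0(T_A)=N_A/\sum_{i\in A}I_iN_{A\setminus\{i\}}=0$. Let $M$ be the cone of $\K_A\to N_A$. By \eqref{filt} there is an exact triangle $M'\to M\to T_A$, where $M'$ is filtered by the $T_C\otimes\K_{A\setminus C}$ with $\emptyset\ne C\subsetneq A$. Now $\reg M\le|A|-1$ by Theorem \ref{CT}, and $\reg M'\le|A|-1$ by induction. The assertion follows.
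\end{proof}

For $A\subseteq[n]$ consider the complex of sheaves
$$\G_A=\OO_{L_A}(-|A|)\otimes\K_{A^c}.$$

\begin{proposition}\label{pieces}\
\begin{itemize}
\item[(1)] If $\G_A$ is $t$-regular for all $A$, then $\widetilde I$ is $t$-regular.
\item[(2)] If $\widetilde J$ and all the $\G_A$ with $A\ne\emptyset$ are $t$-regular, then $\G_\emptyset=\K$ is $t$-regular.
\end{itemize}
\end{proposition}
\begin{proof}
By Lemma \ref{cube} (1) and (2), $T_A$ is filtered by complexes $(S/(V_A))(-c)[j]$ with $j\ge0$ and $c\le|A|+j$. Hence, on $\PP$, the complex $T_A\otimes\K_{A^c}$ is filtered by the $\G_A(|A|-c)[j]$. It is therefore $t$-regular if $\G_A$ is. Now (1) follows from \eqref{filt} in the intersection case.

In the product case, Lemma \ref{cube} (3) shows that for $A\ne\emptyset$ the same argument applies to $T_A[-1]$. By \eqref{filt}, $\K$ is filtered by $\widetilde J$ and the $T_A[-1]\otimes\K_{A^c}$ with $A\ne\emptyset$. This proves (2).
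\end{proof}

\begin{theorem}\label{reduction}
Suppose that for every flat $A$ with $\dim L_A\ge1$, including $A=\emptyset$, the sheaf $\widetilde{J^A}$ is $(t-|A|)$-regular. Then $\reg I\le t$.
\end{theorem}
\begin{proof}
By Proposition \ref{pieces} (1) it suffices to show that every $\G_A$ is $t$-regular. We use descending induction on $|A|$. If $\dim L_A\le0$ we apply Lemma \ref{basic} (5). If $L_A\subseteq L_i$ for some $i\notin A$, then $\G_A=\G_{A\cup\{i\}}\otimes\K_i(1)$ and we apply Lemma \ref{basic} (3).

It remains to treat a flat $A$ with $\dim L_A\ge1$. Bars will denote the objects attached to $\V^A$. For $i\notin A$, the choice of a complement of $V_i\cap V_A$ in $V_i$ gives a decomposition
$$\K_i\otimes\OO_{L_A}=\overline\K_i\oplus\mathcal R_i,\qquad
\mathcal R_i\simeq\bigoplus_{j\ge1}\wedge^j(V_i\cap V_A)\otimes\OO_{L_{A\cup\{i\}}}(-j)[j-1].$$
Thus $\G_A$ is the direct sum of $\overline\K(-|A|)$ and of direct summands of the complexes $\mathcal R_i(-|A|)\otimes\K_{(A\cup\{i\})^c}$. The latter are sums of complexes $\G_{A\cup\{i\}}(1-j)[j-1]$ with $j\ge1$, which are $t$-regular by induction.

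The same decomposition shows that, for $\emptyset\ne B\subseteq A^c$, the complex $\overline\G_B(-|A|)$ is a direct summand of $\G_{A\cup B}$. So $\overline\G_B$ is $(t-|A|)$-regular. By the hypothesis and Proposition \ref{pieces} (2) applied to $\V^A$, the complex $\overline\K$ is $(t-|A|)$-regular. Hence $\G_A$ is $t$-regular.
\end{proof}

\section{Regularity and secant lines}
Assume $d\ge1$. Let $\rho:F\to\PP$ be the variety of pairs $(p,\lambda)$, where $\lambda$ is a line through the point $p$. It is the bundle of one-dimensional subspaces of $\Q=(W\otimes\OO)/\OO(-1)$. Let $\U\subseteq W\otimes\OO_F$ be the rank $2$ bundle given by $\lambda$, and put $\N=\U/\OO(-1)\subseteq\Q$. We omit $\rho^*$ from the notation. For $j\ge1$ put
$$E_j=R\rho_*(\N^{j})[j-1].$$
This is zero for $j<d$ and a shifted vector bundle for $j\ge d$.

\begin{lemma}\label{Ej}
If $\F$ is $t$-regular, then $\F\otimes E_j$ is $(t-\lceil j/d\rceil)$-regular.
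\end{lemma}
\begin{proof}
On $F$ there is an exact Koszul complex
$$0\to\N^j\to\N^{j-1}\otimes\Q\to\dots\to\N^{j-d}\otimes\wedge^d\Q\to0.$$
For $j=d$ it gives $E_d=\wedge^d\Q=\OO(1)$, and the assertion holds. For $j>d$ it shows that $E_j$ is filtered by the $E_{j-r}\otimes\wedge^r\Q\,[1]$ with $1\le r\le d$. Each $\wedge^r\Q$ has a linear resolution, with terms $\wedge^{r-q}W\otimes\OO(-q)$. We conclude by induction on $j$ and Lemma \ref{basic}.
\end{proof}

Denote divided powers by $D^j$. The map $V_i\otimes\OO_F\to\U^*$ defines a complex
$$\mathcal C_i:\qquad\dots\to\wedge^3V_i\otimes D^2\U\to\wedge^2V_i\otimes\U\to V_i\otimes\OO_F\to0,$$
with $V_i\otimes\OO_F$ in degree $0$.

\begin{lemma}\label{Ci}\
\begin{itemize}
\item[(1)] $\mathcal C_i$ is exact at $(p,\lambda)$ if $\lambda\cap L_i=\emptyset$.
\item[(2)] $\mathcal C_i$ has an increasing filtration with quotients $\N^b\otimes\K_i^{(b)}[b]$, $b\ge0$, where the $\K_i^{(b)}$ are linear complexes on $\PP$ and $\K_i^{(0)}=\K_i(1)$.
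\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $c=\dim V_i$. The dual of $\mathcal C_i$ has terms $\wedge^{c-1-j}V_i\otimes\Sym^j\U^*$. It is the degree $c-1$ strand of the Koszul complex of $V_i\to\Sym\U^*$. If $\lambda$ misses $L_i$ then $V_i\to\U^*$ is surjective at $(p,\lambda)$. The homology of the strand is then the $(c-1)$-st exterior power of the kernel. It vanishes because the kernel has rank $c-2$.

(2) Choose a local basis $u,v$ of $\U$ with $u$ spanning $\OO(-1)$. In terms of contractions, the differential is
$$\omega\otimes u^{(q)}v^{(b)}\mapsto\iota_u\omega\otimes u^{(q-1)}v^{(b)}+\iota_v\omega\otimes u^{(q)}v^{(b-1)}.$$
The filtration by the exponent of $v$ does not depend on the basis. Its quotients are as stated, the $q$-th term of $\K_i^{(b)}$ being $\wedge^{b+q+1}V_i\otimes\OO(-q)$.
\end{proof}

\begin{theorem}\label{lines}
Let $\ell\le n$, and suppose that no line meets $L_i$ for more than $\ell$ indices $i$. Then $\reg J^\sat$ and $\reg I$ are at most
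$$n-\left\lceil\frac{n-\ell}{\min\{d,\ell+1\}}\right\rceil.$$
\end{theorem}
\begin{proof}
Put $e=\min\{d,\ell+1\}$ and $\delta(n)=\max\{0,\lceil(n-\ell)/e\rceil\}$. Keeping $\ell$ fixed, we show by induction on $n\ge0$ that $\K(n)$ is $(-\delta(n))$-regular. For $n\le\ell$ this holds because $\K(n)$ is linear.

Let $n>\ell$ and put $C=[\ell+1]$. Every line misses $L_i$ for some $i\in C$. By Lemma \ref{Ci} (1), the complex of vector bundles
$$\K_{C^c}(|C^c|)\otimes\bigotimes_{i\in C}\mathcal C_i$$
is exact on $F$. By Lemma \ref{Ci} (2) it has a filtration indexed by the vectors $b\in\mathbb N^C$, whose first step is $\K(n)$. Applying $R\rho_*$, we find that $\K(n)$ is filtered by the complexes
$$\K_{B^c}(|B^c|)\otimes\bigotimes_{i\in B}\K_i^{(b_i)}\otimes E_j,$$
where $b\ne0$, $B$ is the support of $b$ and $j=\sum b_i$. By induction and Lemmas \ref{basic} and \ref{Ej}, such a complex is $(-\delta(n-|B|)-\lceil j/d\rceil)$-regular. Since $|B|\le\min\{j,\ell+1\}\le e\lceil j/d\rceil$, we have $\delta(n-|B|)+\lceil j/d\rceil\ge\delta(n)$. This completes the induction.

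By Theorem \ref{CT}, $\widetilde J$ is $t$-regular for $t=n-\delta(n)$. Let $A$ be a flat with $\dim L_A\ge1$. The arrangement $\V^A$ has $n-|A|$ members, and a line of $L_A$ meets at most $\ell-|A|$ of them. Passing to $\V^A$ thus preserves $n-\ell$ and does not increase $e$. So $\widetilde{J^A}$ is $(t-|A|)$-regular, and Theorem \ref{reduction} gives $\reg I\le t$.
\end{proof}

Recall that $\V$ is \emph{linearly general} if $\dim V_A=\min\{d+1,\sum_{i\in A}\dim V_i\}$ for all $A$. In this case $I=J^\sat$ by \cite[Proposition 3.4]{CH}.

\begin{corollary}\label{equality}\
\begin{itemize}
\item[(1)] $\reg J^\sat=n$ if and only if some line meets all the $L_i$.
\item[(2)] If $\reg I=n$ then some line meets all the $L_i$. The converse holds if $\V$ is linearly general.
\end{itemize}
\end{corollary}
\begin{proof}
In view of Theorem \ref{lines}, we only have to show that $\widetilde J(n-1)$ is not globally generated if a line $\lambda$ meets all the $L_i$. This is clear for $d=1$. Otherwise, suppose that $b$ of the $L_i$ contain $\lambda$, and restrict to a general plane through $\lambda$. There each of these $b$ ideals is generated by the equation $x$ of $\lambda$. Dividing by $x^b$ and restricting to $\lambda$ gives a surjection $\widetilde J\to\OO_\lambda(-n)$.
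\end{proof}

Some hypothesis is needed for the converse in (2). Indeed, three non-coplanar lines through a point have regularity $2$.

The lines of $\PP$ form a variety of dimension $2d-2$. Hence no line meets $2d-1$ general subspaces of codimension at least $2$, and for $n\ge2d-2$ such subspaces we get
$$\reg I\le n-\left\lceil\frac{n-2d+2}{d}\right\rceil\le n-\left\lfloor\frac n{2d-1}\right\rfloor.$$
The last expression is the bound of \cite{CT2}.

\section{The Segre bound}
In this section $s\ge0$ is an integer with $\dim L_i\le s$ for all $i$, and $w(\Lambda)$ and $\eps_k$ are as in the introduction. We put $X=\bigcup_iL_i$. We are going to prove:

\begin{theorem}\label{segre}
Let $t$ be an integer such that
\begin{equation}\label{hyp}
w(\Lambda)+\eps_k\le k(t-1)+1
\end{equation}
for every $k\ge1$ and every linear space $\Lambda\subseteq\PP$ of dimension $k$. Then $\reg J^\sat\le t$ and $\reg I\le t$.
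\end{theorem}

We first give a criterion for the regularity of $\widetilde J$ that depends on a choice of auxiliary vectors. Then we show that general vectors satisfy it.

\subsection{Regularity of $\widetilde J$: a criterion}
The \emph{multiview variety} of $\V$ is here the closure $Y$ of the graph of the projections from the $L_i$,
$$Y\subseteq\PP\times\PP(W/W_1)\times\dots\times\PP(W/W_n).$$
The first projection $\pi:Y\to\PP$ is an isomorphism over $\PP\setminus X$. A point $y\in Y$ consists of $p=\pi(y)$ and of subspaces $W_i(y)\subseteq W$. Each $W_i(y)$ contains $p$, and contains $W_i$ as a hyperplane. In particular $W_i(y)=W_i+p$ if $p\notin L_i$.

Let $H_0,\dots,H_n$ be the pull-backs to $Y$ of the bundles $\OO(1)$ of the factors, and put $V_0=V$. Then $H_i$ is generated by $V_i$. The maps $p\to W_i(y)/W_i$ dualize to maps $H_i\to H_0$ compatible with the inclusions $V_i\subseteq V$. The $i$-th map is an isomorphism where $p\notin L_i$.

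We use the following case of a theorem of Brion \cite[Theorem 1]{B}. Consider an irreducible subvariety of a product of projective spaces whose multidegrees are all $0$ or $1$. Such a variety is Cohen--Macaulay. Moreover, any globally generated line bundle of the product has no higher cohomology on it, and all its sections on it lift to the product.

This applies to $Y$, see also \cite{Li,CT1}. Indeed, $d$ general hyperplanes pulled back from the factors meet $Y$ in a finite scheme lying over $\PP\setminus X$. There it is defined by linear equations, so its length is at most $1$.

\begin{lemma}\label{Y}\
\begin{itemize}
\item[(1)] $R\pi_*\OO_Y=\OO$ and $R\pi_*(H_1\otimes\dots\otimes H_n)=\widetilde J(n)$.
\item[(2)] If $M$ is a tensor product of $j$ factors taken from $H_0^{-1},\dots,H_n^{-1}$, with repetitions allowed, then $R\pi_*M[j]$ is $0$-regular.
\end{itemize}
\end{lemma}
\begin{proof}
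(1) Let $c\ge0$. By Brion's theorem, $H_0^c$ and $H_0^c\otimes H_1\otimes\dots\otimes H_n$ have no higher cohomology, and their spaces of sections are $S_c$ and $S_cV_1\cdots V_n=J_{c+n}$. Now apply the Leray spectral sequence for $c\gg0$.

(2) We use induction on $j$, for all arrangements and all $d\ge0$ at once. The case $j=0$ follows from (1). Write $M=M'\otimes H_i^{-1}$. If $\dim V_i=1$ then $H_i$ is trivial and we are done by Lemma \ref{basic}.

Otherwise let $Y'$ be the divisor of the section of $H_i$ given by a general $x\in V_i$. It has no embedded components because $Y$ is Cohen--Macaulay. It has no component inside $\pi^{-1}(X)$ because $V_i$ generates $H_i$. Over $\PP\setminus X$ it is the hyperplane $x=0$. So $Y'$ is the multiview variety of the arrangement cut on that hyperplane. The exact sequence
$$0\to M\to M'\to M'|_{Y'}\to0$$
shows that $M[j]$ is filtered by $M'|_{Y'}[j-1]$ and $M'[j]$. Both have $0$-regular direct images, by induction and Lemma \ref{basic}.
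\end{proof}

Let $1\le t<n$, put $\delta=n-t$ and $U=K^\delta$, and fix $a=(a_1,\dots,a_n)\in U^n$. A \emph{solution} for $a$ is a pair $(y,f)$, where $y\in Y$ lies over a point $p$ and $f:U\to W/p$ is a non-zero linear map with
$$f(a_i)\in W_i(y)/p\qquad\mbox{for all } i.$$

\begin{proposition}\label{criterion}
The sheaf $\widetilde J$ is $t$-regular if the following two conditions hold:
\begin{itemize}
\item[(i)] for every $p\in\PP$, the $a_i$ with $p\notin L_i$ span $U$;
\item[(ii)] the solutions for $a$ lie over finitely many points $p$.
\end{itemize}
\end{proposition}
\begin{proof}
Tensoring the $i$-th summand with $a_i$ defines the maps in the diagram
$$\begin{array}{ccc}
\bigoplus_{i=1}^nV_i\otimes\OO_Y&\longrightarrow&V\otimes U\otimes\OO_Y\\
\downarrow&&\downarrow\\
\bigoplus_{i=1}^nH_i&\longrightarrow&H_0\otimes U.
\end{array}$$
Let $N\otimes\OO_Y$ be the kernel of the top map and $E$ the kernel of the bottom map. The bottom map is surjective by (i). So $E$ is a vector bundle of rank $t$, and $R\pi_*\det E=\widetilde J(t)$ by Lemma \ref{Y} (1).

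The vertical maps are surjective. At a point $y$, the map induced on their kernels is
$$\bigoplus_iW_i(y)^\perp\to p^\perp\otimes U.$$
A non-zero linear form vanishing on its image is the same thing as a solution $(y,f)$. If there is none, the snake lemma shows that $N\otimes\OO_Y\to E$ is surjective at $y$. By (ii), the Eagon--Northcott complex \cite[A2.6]{E}
$$\dots\to\wedge^{t+j}N\otimes D^jE^*\to\dots\to\wedge^{t+1}N\otimes E^*\to\wedge^tN\otimes\OO_Y\to\det E\to0$$
is therefore exact outside finitely many fibres of $\pi$. Let $\mathcal E$ be the complex obtained by removing $\det E$, with $\wedge^{t+j}N\otimes D^jE^*$ in degree $j$.

We claim that $R\pi_*\mathcal E$ is $0$-regular. We have $E^*=P/P'$ with $P=\bigoplus H_i^{-1}$ and $P'=H_0^{-1}\otimes U^*$. The divided power algebra $D(P)$ is locally free over $D(P')$, and $D(P)\otimes_{D(P')}\OO_Y=D(E^*)$. Hence the normalized bar complex gives a finite left resolution of $D^jE^*$ by direct sums of bundles
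$$D^{j_0}P\otimes D^{j_1}P'\otimes\dots\otimes D^{j_q}P',\qquad j_0+\dots+j_q=j.$$
These are direct sums of line bundles as in Lemma \ref{Y} (2). So $R\pi_*(D^jE^*)[j]$ is $0$-regular for every $j$, and the claim follows.

The cone of $R\pi_*\mathcal E\to\widetilde J(t)$ has homology with finite support. By the claim and Lemma \ref{basic} (4), it has no homology in negative degrees. So the cone is $0$-regular by Lemma \ref{basic} (5), and hence so is $\widetilde J(t)$.
\end{proof}

\subsection{Regularity of $\widetilde J$: general vectors}
Let $y\in Y$ lie over $p$, and let $\Pi\subseteq W$ be a subspace of dimension $k+1$ containing $p$. The \emph{trace} of $y$ on $\Pi$ is
$$\tau=(p,\Pi,\Pi_1,\dots,\Pi_n),\qquad\mbox{where }\Pi_i=W_i(y)\cap\Pi.$$
Since $W_i$ is a hyperplane of $W_i(y)$, we have
\begin{equation}\label{tracedim}
\dim\Pi_i/p\le\min\{k,\dim(W_i\cap\Pi)\}.
\end{equation}
Let $\Sigma_k$ be the set of $k$-dimensional subspaces of $W$ spanned by vectors of $\bigcup_iW_i$. It is constructible of dimension at most $ks$. We say that $\tau$ is \emph{anchored} if $\Pi=\Pi_0\oplus p$ for some $\Pi_0\in\Sigma_k$ such that $p\subseteq W_i+\Pi_0$ for at least one $i$.

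\begin{lemma}\label{traces}
Fix $k\ge1$. The traces form a constructible set of dimension at most $k+(k+1)(d-k)$. The anchored traces form a constructible set of dimension at most $k+(k+1)s$.
\end{lemma}
\begin{proof}
Both sets are constructible by Chevalley's theorem. The pairs $(y,\Pi)$ form a variety of dimension $d+k(d-k)$, which gives the first bound. For the second it is enough to show that the anchored traces with a given $\Pi_0$ form a set of dimension at most $s+k$.

Let $R$ be the set of indices $i$ with $\Pi_i\ne(W_i\cap\Pi)+p$. The trace is determined by $\Pi_0$, by $R$ and by the point
$$\xi=\big(p,(W_i(y))_{i\in R}\big).$$
We show that, for some index $h$, the point $\xi$ lies in the closure of the graph of the rational map
$$\PP(W_h+\Pi_0)\dashrightarrow\prod_{i\in R}\PP(W/W_i).$$
This suffices, because that closure has dimension at most $s+k$ and there are finitely many pairs $(R,h)$.

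If $R=\emptyset$, the existence of $h$ is part of the definition of an anchored trace. Suppose $R\ne\emptyset$. The point $y$ is the limit of a formal arc $p_0+p_1z+p_2z^2+\cdots$ in $W$, where $p_0$ spans $p$ and the arc lies in no $W_i$. Let $o_i$ be the least $j$ with $p_j\notin W_i$. Then $W_i(y)=W_i+Kp_{o_i}$.

If $o_i=0$ then $i\notin R$ by the modular law. So for $i\in R$ we have $p\subseteq W_i$ and $\Pi_i\not\subseteq W_i$. It follows that $p_{o_i}\in W_i+\Pi=W_i+\Pi_0$. Choose $h\in R$ with $o_h$ maximal. Then $p_0,\dots,p_{o_h}$ all lie in $W_h+\Pi_0$. The arc truncated after $z^{o_h}$ thus lies in $W_h+\Pi_0$. It lies in no $W_i$ with $i\in R$, and for these $i$ it has the same limits $W_i(y)$. Hence $\xi$ is in the closure of the graph.
\end{proof}

\begin{proposition}\label{general}
If \eqref{hyp} holds and $1\le t<n$, then a general $a\in U^n$ satisfies conditions {\rm(i)} and {\rm(ii)} of Proposition \ref{criterion}.
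\end{proposition}
\begin{proof}
Applying \eqref{hyp} to a line through $p$, we see that $p\in L_i$ for at most $t$ indices. Any $\delta=n-t$ of the general vectors $a_i$ span $U$, so (i) holds.

To a solution $(y,f)$ we attach the rank $k\ge1$ of $f$, the subspace $\Pi$ with $\Pi/p=f(U)$, and the trace $\tau$ of $y$ on $\Pi$. We fix $k$ and show that, for general $a$, only finitely many traces occur. For $\Lambda=\PP(\Pi)$, inequality \eqref{hyp} reads
\begin{equation}\label{credit}
\sum_{i=1}^n\big(k-\min\{k,\dim(W_i\cap\Pi)\}\big)\ \ge\ k\delta-1+k+\eps_k.
\end{equation}

Fix a trace $\tau$. The surjections $f:U\to\Pi/p$, taken up to scalars, depend on at most $k\delta-1$ parameters. For each of them, the requirement $f(a_i)\in\Pi_i/p$ imposes $k-\dim\Pi_i/p$ independent conditions on $a_i$. By \eqref{tracedim} and \eqref{credit}, the pairs $([f],a)$ satisfying these requirements form a set of dimension at most
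$$n\delta-k-\eps_k.$$
Now let $\tau$ vary in a constructible set $\Theta$ of traces with $\dim\Theta\le k+\eps_k$. The triples $(\tau,[f],a)$ form a set of dimension at most $n\delta=\dim U^n$. Hence, for general $a$, only finitely many traces in $\Theta$ come from solutions.

If $d-k\le s$, Lemma \ref{traces} allows us to take for $\Theta$ the set of all traces, and we are done. Otherwise $\eps_k=(k+1)s$, and we take for $\Theta$ the set of anchored traces. It remains to show that, for general $a$, the trace of every solution of rank $k$ is anchored.

By (i), $\Pi/p$ has a basis made of vectors $f(a_i)$ with $p\notin L_i$. For these $i$ we have $W_i(y)=W_i+p$, so $f(a_i)$ lifts to a vector of $W_i$. The lifts span a subspace $\Pi_0\in\Sigma_k$ with $\Pi=\Pi_0\oplus p$.

Suppose that $\tau$ is not anchored. Then $p\not\subseteq W_i+\Pi_0$ for all $i$. Hence $p\notin X$, and $W_i\cap\Pi=W_i\cap\Pi_0$ for all $i$. Identifying $\Pi/p$ with $\Pi_0$, we may view $f$ as a surjection $g:U\to\Pi_0$ with $g(a_i)\in W_i\cap\Pi_0$ for all $i$. By \eqref{credit},
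$$\sum_i\big(k-\dim(W_i\cap\Pi_0)\big)\ge k\delta-1+k+\eps_k.$$
Counting as before, the triples $(\Pi_0,[g],a)$ with these properties form a set of dimension at most $ks+n\delta-k-\eps_k<n\delta$. So there is no such triple for general $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{segre}]
We first show that $\widetilde J$ is $t$-regular. If $X=\emptyset$, then $\widetilde J=\OO$, and \eqref{hyp} applied to a line gives $t\ge0$. If $X\ne\emptyset$, then \eqref{hyp} gives $t\ge1$. For $t\ge n$ we use Theorem \ref{CT}. For $t<n$ we use Propositions \ref{criterion} and \ref{general}.

Let $A$ be a flat with $\dim L_A\ge1$. For $\Lambda\subseteq L_A$ of dimension $k$, each $i\in A$ contributes $k$ to $w(\Lambda)$. Replacing $d$ by $\dim L_A$ does not increase $\eps_k$. So $\V^A$ satisfies \eqref{hyp} with $t-|A|$ in place of $t$, and $\widetilde{J^A}$ is $(t-|A|)$-regular. Theorem \ref{reduction} now gives $\reg I\le t$.
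\end{proof}

We record some consequences. Define the \emph{Segre number} and the \emph{Segre slope} of $\V$ by
$$\Seg(\V)=\max_{\dim\Lambda\ge1}\left\lceil\frac{w(\Lambda)-1}{\dim\Lambda}\right\rceil,\qquad
\sigma(\V)=\max_{\dim\Lambda\ge1}\frac{w(\Lambda)}{\dim\Lambda}.$$

\begin{corollary}\label{cor}\
\begin{itemize}
\item[(1)] $\reg I\le\Seg(\V)+1+2s$.
\item[(2)] For every $u\ge1$ one has $\reg\bigcap_iI_i^{um_i}\le\lceil u\,\sigma(\V)\rceil+1+2s$.
\item[(3)] If $\ell<n$ and no line meets $L_i$ for more than $\ell$ indices $i$, then
$$\reg I\le n-\left\lfloor\frac{2(n-\ell)}{\ell+2}\right\rfloor+1+2s.$$
\end{itemize}
\end{corollary}
\begin{proof}
(1) holds because $\eps_k\le2sk$. For (2), list every $L_i$ exactly $u$ times as often and apply (1).

For (3), fix $\Lambda$ of dimension $k$ and put $c_i=k-\min\{k,1+\dim(L_i\cap\Lambda)\}$. We may assume $c_1\le\dots\le c_n$. We claim that $c=c_{\ell+1}$ satisfies $(\ell+2)c\ge2k$. This is clear if $c=k$. If $c<k$, then for $i\le\ell+1$ the lines of $\Lambda$ meeting $L_i$ form a special Schubert variety of codimension $c_i$. By Pieri's formula these varieties have a common point if $c_1+\dots+c_{\ell+1}\le2k-2$. Hence $(\ell+1)c\ge2k-1$ and $c\ge1$, which gives the claim. Therefore $w(\Lambda)=nk-\sum c_i\le k\big(n-2(n-\ell)/(\ell+2)\big)$, and we apply (1).
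\end{proof}

\begin{example}
Take $n\ge11$ pairwise skew lines in $\PP^3$, and let $\ell$ be the largest number of them met by a line. Then $w(\Lambda)\le n+1$ for every plane $\Lambda$, and $w(\PP^3)=2n$. A form of degree less than $\ell$ in $I$ vanishes on every $\ell$-secant line. Together with Theorem \ref{segre} this gives
$$\ell\le\reg I\le\max\left\{\ell+2,\ \left\lceil\frac{2n+2}{3}\right\rceil\right\}.$$
\end{example}

\section{Sharpness of the bounds}

\begin{proposition}\label{sharp}
Let $d\ge2$.
\begin{itemize}
\item[(1)] Let $0\le s\le d-2$, and let each $L_i$ be spanned by $s+1$ general points of a fixed rational normal curve of degree $d$. For $n\gg0$ the least $t$ satisfying \eqref{hyp} is $t=1+\lceil(n(s+1)-1)/d\rceil$, and $t-1\le\reg I\le t$. If moreover $2s<d$, then $\reg I=t$.
\item[(2)] The bound of Theorem \ref{lines} is attained whenever $n>\ell\ge2d-2$ and $n-\ell\equiv1\pmod d$.
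\end{itemize}
\end{proposition}
\begin{proof}
(1) The curve is irreducible and spans $\PP$. So for a fixed $\Lambda$ of dimension $k$ and a general $L_i$ we have
$$1+\dim(L_i\cap\Lambda)=\max\{0,s+1+k-d\}.$$
The $\Lambda$ for which this fails form a closed subset of the Grassmannian, and a general $L_i$ lowers the dimension of any given non-empty closed subset. Hence for every $\Lambda$ the equality fails for at most $(k+1)(d-k)$ indices. For $1\le k<d$ we have $\max\{0,s+1+k-d\}<k(s+1)/d$. So for $n\gg0$ the strongest inequality in \eqref{hyp} is the one for $\Lambda=\PP$, which gives the stated $t$.

Put $r=\reg I$. Some form of degree $r$ in $I$ does not vanish on the curve, and it has at least $n(s+1)$ zeros there. Hence, for every $n$,
\begin{equation}\label{lower}
rd\ge n(s+1),
\end{equation}
and so $r\ge t-1$. If $2s<d$, the $L_i$ are pairwise disjoint. The forms of degree $r-1\ge1$ then surject onto $\bigoplus_iH^0(\OO_{L_i}(r-1))$, so the $n(s+1)$ chosen points impose independent conditions on them. This gives $n(s+1)\le d(r-1)+1$, that is, $r\ge t$.

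(2) First let $\ell=2d-2$, so that $n=qd-1$ with $q\ge2$. Take the arrangement of (1) with $s=d-2$. By the first paragraph no line meets more than $2d-2$ of its members. Theorem \ref{lines} gives $r\le n-(q-1)$, and \eqref{lower} gives the opposite inequality. For larger $\ell$, add general hyperplanes. Each of them raises $n$, $\ell$ and $r$ by one.
\end{proof}

By \eqref{lower} with $s=d-2$, the coefficient $\ell/(\ell+2)$ of $n$ in Corollary \ref{cor} (3) is optimal for every even $\ell\ge2$. Finally we show that the inequality $\reg I\le\Seg(\V)+1$, which holds for points, fails in general.

\begin{proposition}\label{five}
There is an arrangement of five planes and a point in $\PP^5_{\mathbb C}$, pairwise disjoint, with $\Seg(\V)=3$ and $\reg I=5$.
\end{proposition}
\begin{proof}
Use coordinates $(x_0,\dots,x_4,z)$. Let $\gamma$ multiply $x_j$ by $\zeta^j$ and fix $z$, where $\zeta$ is a primitive fifth root of unity. Put
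$$W_0=\{(c,\ c-a,\ c-b,\ c+b,\ c+a,\ a+b):a,b,c\in\mathbb C\}.$$
The planes are given by $W_i=\gamma^iW_0$ for $i=1,\dots,5$, and the point is $p=(0,0,0,0,0,1)$. It lies on none of the planes.

\smallskip
\emph{The planes are disjoint.} Let $v$ and $\gamma^iv$ lie in $W_0$, with $\omega=\zeta^i\ne1$. The equations $x_1+x_4=x_2+x_3=2x_0$ for $\gamma^iv$ show that the parameters of $v$ satisfy
$$a=c\,\frac{\omega-1}{\omega+1},\qquad b=c\,\frac{\omega^2-1}{\omega^2+1}.$$
The same holds for $\gamma^iv$ with $\omega^{-1}$ in place of $\omega$, so its parameters are $(-a,-b,c)$. Comparing the coordinates $z$ gives $a+b=0$, that is, $c(\omega^3-1)=0$. Hence $v=0$.

\smallskip
\emph{Every cubic containing the planes contains $p$.} Averaging over $\gamma$ does not change the coefficient of $z^3$, so we may assume that the cubic is invariant. Restrict it to $W_0$ and take the part of odd degree in $(a,b)$. The invariant monomials $z^3$, $zx_0^2$, $zx_1x_4$, $zx_2x_3$ give $a+b$ times
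$$(a+b)^2,\qquad c^2,\qquad c^2-a^2,\qquad c^2-b^2.$$
The monomials $x_1^2x_3$ and $x_2x_4^2$ give $\pm g_1$, and $x_3^2x_4$ and $x_1x_2^2$ give $\pm g_2$, where
$$g_1=a^2b+(b-2a)c^2,\qquad g_2=ab^2+(a+2b)c^2.$$
The other four invariant monomials give $0$. Modulo $a+b$ the forms $g_1,g_2$ are linearly independent. Among the four quadrics only the first involves $ab$. So the coefficient of $z^3$ is zero. It follows that $H^1(\widetilde I(3))\ne0$ and $\reg I\ge5$.

\smallskip
\emph{The Segre number is $3$.} Since $w(\PP^5)=16$, we have to check that $w(\Lambda)\le3k+1$ for $\Lambda=\PP(\Pi)$ of dimension $k\le4$. The numbers $e_i=\dim(W_i\cap\Pi)$, $i\le5$, satisfy $e_i+e_j\le k+1$ for $i\ne j$. Thus $\sum e_i\le6$ for $k=2$ and $\sum e_i\le11$ for $k=4$, which is enough. For $k=1$ and $k=3$ it remains to exclude:
\begin{itemize}
\item[(a)] a line through $p$ meeting four of the planes;
\item[(b)] a line meeting all five planes;
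\item[(c)] a subspace $\Pi$ of dimension $4$ with all $e_i=2$.
\end{itemize}
In case (a) there is a non-zero $(x_0,\dots,x_4)$ with $\omega x_1+\omega^{-1}x_4=\omega^2x_2+\omega^{-2}x_3=2x_0$ for four fifth roots of unity $\omega$. This is impossible by Vandermonde's determinant.

For (b), write $W_3,W_4,W_5$ as graphs of isomorphisms $\phi_j:W_1\to W_2$. The lines meeting the five planes correspond to the common eigenlines of $\phi_3^{-1}\phi_4$ and $\phi_3^{-1}\phi_5$. So they form a disjoint union of at most three projective spaces. If there is such a line, then $\gamma$, which has order $5$, fixes one. A fixed line lies in the sum of at most two eigenspaces of $\gamma$. But every non-zero vector of $W_0$ has non-zero components in at least three eigenspaces, as one sees by treating $c\ne0$ and $c=0$ separately.

In case (c) the $2$-dimensional space $\Pi^\perp$ meets each of the five pairwise complementary spaces $W_i^\perp$ non-trivially. The elements of $W_0^\perp$ are
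$$(\alpha+\nu)x_1+(\alpha-\nu)x_4+(\beta+\nu)x_2+(\beta-\nu)x_3-2(\alpha+\beta)x_0+2\nu z.$$
Each non-zero one again has non-zero components in at least three eigenspaces. So the argument for (b) applies in $V$.

\smallskip
In particular no line meets five members of the arrangement, and Theorem \ref{lines} gives $\reg I\le5$.
\end{proof}

We do not know the smallest function of $s$ that can replace $2s$ in Corollary \ref{cor} (1).

\end{document}
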